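\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{MIMO Multichannel Beamforming: The Eigenvalues of Complex Noncentral Wishart Matrices as Order Statistics of Independent Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper strengthens the results of Jin, McKay, Gao and Collings on the marginal ordered eigenvalue distributions of complex noncentral Wishart matrices. For every size and every mean, we construct independent random variables whose $k$th largest is distributed as the $k$th largest eigenvalue, for all $k$. Their distribution functions are the eigenvalues of one explicit non-symmetric matrix. Such variables also exist for every polynomial ensemble, and for Rayleigh channels with arbitrary correlation at both ends. We then determine what survives when correlation at one end is combined with a mean of rank $L$. The polynomial which generates the marginal distributions has no zero in the sector $|\arg z|<\pi/L$, and this angle is optimal for every $L$. In particular, the order statistics formula holds at each threshold for rank one, and can fail for every higher rank. The results are applied to the symbol error rate and outage probability of multichannel beamforming.
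\end{abstract}

\section{Introduction}

A multiple-input multiple-output (MIMO) link with channel knowledge at both ends can send a separate data stream along each eigenmode of the channel. With fixed powers, the symbol error rate (SER) and outage probability of this multichannel beamforming (MB) scheme are determined by the marginal distributions of the ordered eigenvalues of a Wishart matrix.

For uncorrelated Ricean fading, these distributions were found by Jin, McKay, Gao and Collings \cite[Theorems 1--3]{Jin}. For an $s\times s$ Wishart matrix, they obtain the cumulative distribution function (c.d.f.) of the $k$th eigenvalue from that of the $(k-1)$th by adding $\binom{s}{k-1}$ determinants. Formulas of this type were extended to other models in \cite{Ordonez,Zanella}, and to subsets of the eigenvalues in \cite{Chiani}. Determinants for the extreme eigenvalues in double-correlated Rayleigh fading appear in \cite{Forrester,McKay}. Correlation together with a nonzero mean is much harder. Tractable results were given in \cite{Dharmawansa} for the extreme eigenvalues, a rank-one mean and particular dimensions.

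For i.i.d.\ Rayleigh fading, a much stronger description is available. The eigenvalues form a determinantal process with a Hermitian kernel, so the number of them above a threshold is a sum of independent Bernoulli variables \cite{Hough}. By the min-max principle, the Bernoulli parameters are monotone in the threshold. Each ordered eigenvalue is therefore distributed as an order statistic of independent variables. Related representations for beta ensembles are studied in \cite{Beta}. The obstacle to extending this description is that a mean or a correlation makes the kernel non-Hermitian. The spectral argument then breaks down, and for general non-Hermitian kernels (see \cite{Poinas}) the conclusion is false.

In this paper we prove the representation by independent variables for the whole model of \cite{Jin}, for Rayleigh fading with arbitrary Kronecker correlation, and for every polynomial ensemble. The proof counts sign changes, and uses no symmetry of the kernel.

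It is natural to conjecture the same for all correlated Ricean channels. We disprove this, and find the optimal replacement when the correlation is at one end. The Bernoulli factorization says that a certain generating polynomial has no zero with $|\arg z|<\pi$. For a mean of rank $L$ and arbitrary one-sided correlation, the largest sector which is always free of zeros is exactly $|\arg z|<\pi/L$.

\section{System Model}

Consider the link $\mb y=\mb{Hs}+\mb n$ with $m$ transmit antennas, $n$ receive antennas and white noise of unit variance. The channel is
\begin{equation}\label{model}
\mb H=\varepsilon\mb X,\qquad \mb X=\mb M+\mb R^{1/2}\tilde{\mb H}\mb T^{1/2}.
\end{equation}
Here $\tilde{\mb H}$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries, $\mb M$ is deterministic of rank $L$, the correlation matrices $\mb R$ and $\mb T$ are positive definite, and $\varepsilon>0$ normalizes the power.

Put $s=\min(m,n)$ and $t=\max(m,n)$. Let $\mb S=\mb{XX}^\dagger$ and $\mb\Omega=\mb{MM}^\dagger$ if $n\le m$, and let $\mb S=\mb X^\dagger\mb X$ and $\mb\Omega=\mb M^\dagger\mb M$ otherwise. The model of \cite{Jin} is the case $\mb R=\mb I$, $\mb T=\mb I$, in which $\mb S$ is noncentral Wishart with non-centrality matrix $\mb\Omega$.

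Let $\phi_1>\dots>\phi_s$ be the eigenvalues of $\mb S$. If power $p_k$ is assigned to the $k$th eigenmode, its signal to noise ratio (SNR) is $\gamma_k=\varepsilon^2p_k\phi_k$. For $x>0$ define
\begin{equation}
N(x)=\#\{k:\phi_k>x\},\qquad \mathcal P_x(z)=E\{z^{N(x)}\}.
\end{equation}
Since $F_{\phi_k}(x)=\Pr(N(x)<k)$, the marginal c.d.f.s are the partial sums of the coefficients of $\mathcal P_x$.

Throughout, $n_+(\mb A)$ is the number of positive eigenvalues of a Hermitian matrix $\mb A$, $\Delta(a)=\prod_{i<j}(a_i-a_j)$, and $\arg z\in(-\pi,\pi]$.

\section{New Statistical Properties of the Ordered Eigenvalues}

\subsection{Exact Results for Uncorrelated Ricean Fading}

Let
\[
w(\tau;\lambda)=\tau^{t-s}e^{-\tau}\,{}_0F_1(t-s+1;\lambda\tau),\qquad\tau>0.
\]
To each eigenvalue $\lambda$ of $\mb\Omega$, of multiplicity $d$, attach the functions $\partial_\lambda^iw(\cdot;\lambda)$, $0\le i<d$. Call the resulting functions $w_1,\dots,w_s$, and define the $s\times s$ matrices
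\begin{equation}
\{\mb\Psi(x)\}_{i,j}=\int_x^\infty\tau^{s-i}w_j(\tau)\,{\rm d}\tau,\qquad \mb\Xi(x)=\mb\Psi(0)-\mb\Psi(x).
\end{equation}
When the nonzero eigenvalues of $\mb\Omega$ are distinct, these are, up to a scaling of the columns, the matrices of Nuttall $Q$-functions and incomplete gamma functions in \cite{Jin}.

\begin{theorem}\label{thm:main}
Let $\mb R=\mb I$ and $\mb T=\mb I$, and let $\mb M$ be arbitrary. For every $x>0$, the matrix
\begin{equation}
\mb G(x)=\mb\Psi(0)^{-1}\mb\Xi(x)
\end{equation}
has real eigenvalues $G_1(x)\le\dots\le G_s(x)$. Each $G_j$ is a continuous c.d.f.\ on $(0,\infty)$, and
\begin{equation}\label{factor}
\mathcal P_x(z)=\prod_{j=1}^s\bigl(G_j(x)+(1-G_j(x))z\bigr).
\end{equation}
Equivalently, for $k=1,\dots,s$,
\begin{equation}\label{cdf}
F_{\phi_k}(x)=\sum_{\substack{I\subseteq\{1,\dots,s\}\\|I|<k}}\ \prod_{j\in I}(1-G_j(x))\prod_{j\notin I}G_j(x).
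\end{equation}
Thus, if $Y_1,\dots,Y_s$ are \emph{independent} with c.d.f.s $G_1,\dots,G_s$, then $\phi_k$ has the distribution of their $k$th largest, $Y_{(k)}$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

The cases $k=s$ and $k=1$ of (\ref{cdf}) are Theorems 1 and 2 of \cite{Jin}, and the other cases evaluate the sums in their Theorem 3. It is routine to express $\mathcal P_x$ through the characteristic polynomial of $\mb G(x)$. The new content is that the eigenvalues of this non-symmetric matrix are real, lie in $[0,1]$, and are nondecreasing in $x$. Note that the theorem concerns the marginal laws only.

Theorem \ref{thm:main} rests on a general result. Following \cite{Kuijlaars}, a \emph{polynomial ensemble} is a probability density function (p.d.f.) on $\mathbb R^n$ of the form
\begin{equation}\label{PE}
c\,\Delta(a)\det[w_j(a_i)]_{i,j=1}^n,
\end{equation}
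where now the $w_j$ are any real functions with $\int(1+|\tau|)^{n-1}|w_j(\tau)|\,{\rm d}\tau<\infty$.

\begin{theorem}\label{thm:gen}
Let $\mb A$ be an $n\times n$ Hermitian random matrix whose law is invariant under unitary conjugation, and whose eigenvalues form a polynomial ensemble. For every Hermitian $\mb B$ there are numbers $1\ge q_1(\mb B)\ge\dots\ge q_n(\mb B)\ge0$, continuous in $\mb B$, such that
\begin{equation}\label{genfactor}
\mathcal Q(z;\mb B):=E\{z^{n_+(\mb A-\mb B)}\}=\prod_{j=1}^n\bigl(1-q_j(\mb B)+q_j(\mb B)z\bigr).
\end{equation}
If $\mb B'=\mb B-\mb{hh}^\dagger$ for a vector $\mb h$, then
\begin{equation}\label{interlace}
q_1(\mb B')\ge q_1(\mb B)\ge q_2(\mb B')\ge\dots\ge q_n(\mb B')\ge q_n(\mb B).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

By (\ref{interlace}), each $q_j$ is nonincreasing in the positive semidefinite order. Taking $\mb B=x\mb I$, we see that the ordered points of \emph{every} polynomial ensemble have the marginal laws of order statistics of independent variables. This covers, for example, the squared singular values of products of independent i.i.d.\ complex Gaussian matrices \cite{Kuijlaars}, which model multiple scattering.

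\subsection{Exact Results for Correlated Fading}

The freedom to choose $\mb B$ in Theorem \ref{thm:gen} lets us treat correlated channels without using their joint eigenvalue p.d.f.

\begin{theorem}\label{thm:corr}
Consider the channel (\ref{model}), with any $m$ and $n$.
\begin{enumerate}
\item[(a)] If $\mb M=\mb 0$, then for all $\mb R$ and $\mb T$ there are continuous c.d.f.s $G_1\le\dots\le G_s$ for which (\ref{factor}) and (\ref{cdf}) hold.
\item[(b)] Let $\mb M$ have rank $L\ge1$, and let $\mb R=\mb I$ or $\mb T=\mb I$. Then for every $x>0$,
\begin{equation}\label{sector}
\mathcal P_x(z)\ne0\qquad\text{if } z\ne0\text{ and }|\arg z|<\pi/L.
\end{equation}
More generally, (\ref{sector}) holds if the range of $\mb M$ is invariant under $\mb R$, or the range of $\mb M^\dagger$ is invariant under $\mb T$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:corr}.
\end{IEEEproof}

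For $L=1$, part (b) places all zeros in $(-\infty,0]$. Hence (\ref{factor}) and (\ref{cdf}) hold at every $x$, with numbers $G_j(x)\in[0,1]$. For $L=2$, it splits $\mathcal P_x$ into linear and quadratic factors with nonnegative coefficients, so $N(x)$ is a sum of independent variables with values in $\{0,1,2\}$. The next theorem shows that the sector cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Let $L\ge2$ and $\pi/L<\theta<\pi$. There are a channel (\ref{model}) with $m=n=3L+2$, $\mb T=\mb I$ and $\mb M$ of rank $L$, and a threshold $x$, such that $\mathcal P_x$ has a zero with $0<\arg z<\theta$. In particular, for this channel no independent variables have $Y_{(k)}$ distributed as $\phi_k$ for all $k$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:sharp}.
\end{IEEEproof}

Thus an arbitrary mean alone, or arbitrary Kronecker correlation alone, preserves the factorization (\ref{factor}). Together they can destroy it, already for an $8\times8$ channel with a mean of rank two.

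\subsection{Asymptotic Results}

Write $s_k=s-k+1$ and $t_k=t-k+1$. Theorem 4 of \cite{Jin} gives $F_{\phi_k}(x)\sim A_kx^{s_kt_k}$ as $x\to0$, where $A_k=a_k/(s_kt_k)$ in the notation of that paper. This expansion factorizes over the independent variables.

\begin{theorem}\label{thm:asym}
In the setting of Theorem \ref{thm:main}, for all $x>0$,
\begin{equation}\label{sandwich}
\prod_{j=k}^sG_j(x)\le F_{\phi_k}(x)\le\binom{s}{k-1}\prod_{j=k}^sG_j(x).
\end{equation}
As $x\to0$, the lower bound is asymptotically exact and, with $A_{s+1}=1$,
\begin{equation}\label{branch}
G_j(x)\sim\frac{A_j}{A_{j+1}}\,x^{s+t-2j+1},\qquad j=1,\dots,s.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:asym}.
\end{IEEEproof}

\section{Performance Analysis of MIMO Multichannel Beamforming}

\subsection{Symbol Error Rate Analysis}

Suppose that the $k$th subchannel has conditional SER $\alpha_kQ(\sqrt{2\beta_k\gamma_k})$, where $Q$ is the Gaussian tail function and $\alpha_k,\beta_k$ depend on the modulation. In uncorrelated Ricean or double-correlated Rayleigh fading, Theorems \ref{thm:main} and \ref{thm:corr}(a) give
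\begin{equation}
{\rm SER}_k=E\Bigl\{\alpha_kQ\Bigl(\sqrt{2\beta_k\varepsilon^2p_kY_{(k)}}\Bigr)\Bigr\}.
\end{equation}
At every SNR, the $k$th eigenmode therefore performs exactly as a receiver which selects the $k$th best of $s$ independently fading scalar branches. The same branches serve for all $k$, all fixed powers and all modulations.

In the Ricean case, (\ref{branch}) shows that the branches have diversity orders $t-s+1$, $t-s+3$, \dots, $t+s-1$. A deep fade of the $k$th eigenmode corresponds to a simultaneous fade of the $s_k$ weakest branches. Their orders add up to the diversity order $s_kt_k$ found in \cite{Jin}.

\subsection{Outage Probability Analysis}

With power $p$ per stream and SNR threshold $\gamma_{\rm th}$, the $k$th subchannel has outage probability $F_{\phi_k}(x)$, where $x=\gamma_{\rm th}/(\varepsilon^2p)$.

\begin{corollary}
Consider the channels of Theorem \ref{thm:main}, of Theorem \ref{thm:corr}(a), or of Theorem \ref{thm:corr}(b) with $L=1$. Then
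\begin{equation}\label{lc}
F_{\phi_k}(x)^2\ge F_{\phi_{k-1}}(x)F_{\phi_{k+1}}(x),\qquad1<k<s.
\end{equation}
Moreover, if $u=s_k-\sum_jG_j(x)>0$ and $v=\sum_jG_j(x)(1-G_j(x))$, then
\begin{equation}\label{bern}
F_{\phi_k}(x)\le\exp\Bigl(-\frac{u^2}{2v+2u/3}\Bigr).
\end{equation}
\end{corollary}
\begin{IEEEproof}
The count $N(x)$ is distributed as a sum of independent Bernoulli variables. Its probabilities, and hence their partial sums, form a log-concave sequence. This is (\ref{lc}), and (\ref{bern}) is Bernstein's inequality.
\end{IEEEproof}

By (\ref{lc}), each successive removal of the weakest stream divides the outage probability by at least as large a factor as the previous removal did. In the uncorrelated case, (\ref{bern}) requires only $\tr\mb G(x)$ and $\tr(\mb G(x)^2)$.

\section{Conclusion}

The marginal eigenvalue laws of uncorrelated Ricean and double-correlated Rayleigh channels are those of order statistics of independent variables. With one-sided correlation and a mean of rank $L$, the optimal zero-free sector is $|\arg z|<\pi/L$, so rank one is the exact limit of the factorization. Two questions remain open. For a rank-one mean with correlation, we have not shown that the numbers $G_j(x)$ are monotone in $x$. We also do not know whether (\ref{sector}) holds for two-sided correlation without the invariance condition in Theorem \ref{thm:corr}(b).

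\appendices

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gen}}\label{app:main}

Fix a complex $z\ne0$ and put
\[
\kappa_n(\tau,b)=(\tau-b)^{n-1}z^{1\{\tau>b\}},\qquad\tau,b\in\mathbb R.
\]
For $n\ge2$, this function is continuous in $\tau$, with derivative $(n-1)\kappa_{n-1}(\tau,b)$ for $\tau\ne b$. For real $u\neq0$ we have
\begin{equation}\label{mobius}
u^{n-1}z^{1\{u>0\}}\kappa_n(-1/u,b)=
\begin{cases}(-b)^{n-1}\kappa_n(u,-1/b),&b>0,\\(-1)^{n-1}z,&b=0.\end{cases}
\end{equation}
Indeed, for $b>0$ the condition $-1/u>b$ means $-1/b<u<0$, and for $b=0$ it means $u<0$.

We use two known facts. The first is Andr\'eief's identity,
\[
\int_{\mathbb R^n}\det[f_j(a_i)]\det[g_j(a_i)]\,{\rm d}a=n!\,\det\Bigl[\int f_ig_j\Bigr].
\]
The second concerns a unitarily invariant Hermitian matrix with fixed eigenvalues $a_1>\dots>a_n$. The eigenvalues $a'$ of a principal submatrix of size $n-1$ have p.d.f.\ $(n-1)!\,\Delta(a')/\Delta(a)$ on the set $a_i>a_i'>a_{i+1}$ \cite{Baryshnikov}.

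\subsection{Two Lemmas}

\begin{lemma}\label{lem:det}
Let $a_1,\dots,a_n,b_1,\dots,b_n$ be distinct real numbers. Let $\mb A=\mb U\diag(a)\mb U^\dagger$ with $\mb U$ Haar unitary, and let $\mb B=\diag(b)$. Then
\[
E\{z^{n_+(\mb A-\mb B)}\}=c_n\frac{\det[\kappa_n(a_i,b_j)]}{\Delta(a)\Delta(b)},
\]
where $c_n\ne0$ depends only on $n$.
\end{lemma}
\begin{IEEEproof}
By the binomial theorem, $\det[(a_i-b_j)^{n-1}]$ is a nonzero constant times $\Delta(a)\Delta(b)$. This defines $c_n$ and settles $z=1$. It now suffices to prove the identity up to a factor independent of $z$, which we indicate by $\propto$.

We use induction, the case $n=1$ being clear. After translating and reordering, $\mb B=\diag(0,\mb B_0)$ with $\mb B_0=\diag(b_2,\dots,b_n)$ positive definite. Let $\mb E$ consist of the last $n-1$ columns of $\mb I_n$. Computing the inertia of
$\left(\begin{smallmatrix}\mb A&\mb E\\\mb E^\dagger&\mb B_0^{-1}\end{smallmatrix}\right)$
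from each of its two Schur complements gives
\begin{equation}\label{inertia}
n-1+n_+(\mb A-\mb B)=n_+(\mb A)+\tilde N,\qquad
\tilde N=n_+(-\mb E^\dagger\mb A^{-1}\mb E+\mb B_0^{-1}).
\end{equation}
Put $\tilde a_i=-1/a_i$, relabelled in decreasing order, and $\tilde b_j=-1/b_j$ for $j\ge2$. The matrix $-\mb E^\dagger\mb A^{-1}\mb E$ is unitarily invariant, and is a principal submatrix of $-\mb A^{-1}$. The submatrix p.d.f.\ and the induction hypothesis give
\[
E\{z^{\tilde N}\}\propto\det\Bigl[\int_{\tilde a_{i+1}}^{\tilde a_i}\kappa_{n-1}(u,\tilde b_j)\,{\rm d}u\Bigr]_{i<n,\,j\ge2}
\propto\det\bigl[1,\ \kappa_n(\tilde a_i,\tilde b_2),\dots,\kappa_n(\tilde a_i,\tilde b_n)\bigr]_{i\le n}.
\]
Exactly $n-n_+(\mb A)$ of the $\tilde a_i$ are positive. By (\ref{mobius}), the last determinant is therefore proportional to $z^{n-n_+(\mb A)-1}\det[\kappa_n(a_i,b_j)]$. This power of $z$ cancels the one from (\ref{inertia}).
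\end{IEEEproof}

For a real function $g$, let $S(g)$ be its number of strict sign changes. For a complex function $f$, let
\[
V(f)=\frac1{2\pi}\int_0^{2\pi}S\bigl(\re(e^{{\rm i}\alpha}f)\bigr)\,{\rm d}\alpha.
\]
Then $V=S$ for real functions, and $V$ is unchanged when $f$ is multiplied by a nonzero constant or by a positive function. Under pointwise convergence $S$ is lower semicontinuous, and so is $V$ by Fatou's lemma.

The quantity $V$ is a form of Voorhoeve's index, and the Rolle inequality for it is due to him \cite{Voorhoeve}. Sign changes are also the classical route to the reality of eigenvalues in cardinal spline interpolation \cite{Micchelli}.

\begin{lemma}\label{lem:sign}
Let $f=\sum_{j=1}^\nu c_j\kappa_n(\cdot,b_j)$ with distinct $b_j$. Suppose that either (i) $\nu=n$, or (ii) $\nu=n+1$, $z<0$ and the $c_j$ are real. Then
\[
V(f)\le n-1+|\arg z|/\pi.
\]
\end{lemma}
\begin{IEEEproof}
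Let $n=1$. In case (i), $f$ takes the successive values $c_1,zc_1$, so $V(f)\le|\arg z|/\pi$. In case (ii) it takes three successive real values $c,c',zc$, which have at most one sign change.

Let $n\ge2$. Translate so that $0=b_1<b_2<\dots<b_\nu$. By lower semicontinuity we may perturb $c_2$ and assume $f(0)\ne0$. Since $f$ is continuous at $0$,
\[
V(f)=V(f|_{\tau<0})+V(f|_{\tau>0}).
\]
Define $\tilde f(u)=u^{n-1}z^{1\{u>0\}}f(-1/u)$. By (\ref{mobius}), it extends to the continuous function
\[
\tilde f(u)=(-1)^{n-1}zc_1+\sum_{j\ge2}(-b_j)^{n-1}c_j\,\kappa_n(u,-1/b_j).
\]
The map $u\mapsto-1/u$ is increasing on each half-line and exchanges the two half-lines. Hence
\[
V(f)=V(\tilde f|_{u>0})+V(\tilde f|_{u<0})\le V(\tilde f)\le1+V(\tilde f'),
\]
where the last step is Rolle's theorem for each $\re(e^{{\rm i}\alpha}\tilde f)$. The derivative $\tilde f'$ satisfies the same hypothesis as $f$, with $n-1$ and $\nu-1$ in place of $n$ and $\nu$. The result follows by induction.
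\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:gen}}

The case $n=1$ is clear, so let $n\ge2$. The polynomial $\mathcal Q$ depends only on the eigenvalues $b$ of $\mb B$, and we write $\mathcal Q(z;b)$. It is symmetric in $b$. It is also continuous in $b$, because $\mb A$ has a density and $\mb A-\mb B$ is almost surely invertible. The $q_j$ must be the roots of the monic polynomial $\zeta^n\mathcal Q(1-1/\zeta;b)$. They therefore depend continuously on $\mathcal Q$, and both (\ref{genfactor}) and (\ref{interlace}) pass to limits.

\emph{Step 1: Smoothing.} We may take $c>0$ in (\ref{PE}). Then $\det[w_j(a_i)]\ge0$ almost everywhere on $a_1>\dots>a_n$. Convolve each $w_j$ with a Gaussian of small variance. The Gaussian kernel is strictly totally positive \cite{Karlin}, so by Andr\'eief's identity the new determinant is strictly positive on that whole set. The new ensemble converges to the old one in total variation as the variance tends to zero. We may thus assume that the $w_j$ are continuous and that $\det[w_j(a_i)]>0$ whenever $a_1>\dots>a_n$.

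For a continuous real function $g\not\equiv0$ of growth $O(|\tau|^{n-1})$, it follows that
\begin{equation}\label{cheb}
\int gw_j=0\ \ (j=1,\dots,n)\quad\Longrightarrow\quad S(g)\ge n.
\end{equation}
Otherwise, split $\mathbb R$ into $n$ consecutive intervals $I_i$, on each of which $g$ keeps one sign and is not identically zero. The matrix $[\int_{I_i}gw_j]$ then has nonzero determinant, although its rows sum to zero.

\emph{Step 2: The zeros are real.} Let the $b_j$ be distinct. Lemma \ref{lem:det} and Andr\'eief's identity give
\begin{equation}\label{Qdet}
\mathcal Q(z;b)=\frac{n!\,c\,c_n}{\Delta(b)}\det\Bigl[\int w_i(\tau)\kappa_n(\tau,b_j)\,{\rm d}\tau\Bigr].
\end{equation}
Suppose $\mathcal Q(z;b)=0$ with $z\ne0$. Then some nontrivial combination $f$ of the $\kappa_n(\cdot,b_j)$ is orthogonal to all the $w_i$. Since $z\ne1$, the $(n-1)$th derivative of $\kappa_n(\cdot,b_j)$ jumps at $b_j$. These functions are therefore linearly independent, and $f\not\equiv0$.

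Now (\ref{cheb}) applies to $\re(e^{{\rm i}\alpha}f)$ for all but at most two $\alpha\in[0,2\pi)$. Hence $V(f)\ge n$, and Lemma \ref{lem:sign}(i) forces $z<0$. All zeros of $\mathcal Q$ thus lie in $(-\infty,0]$. As $\mathcal Q(1;b)=1$, this proves (\ref{genfactor}), first for distinct $b_j$ and then for all $b$ by continuity.

\emph{Step 3: The zeros move monotonically.} Fix distinct $b_2,\dots,b_n$, and regard $\mathcal Q$ and $q_j$ as functions of $b_1=\beta$. Let $\mathcal B=\mathbb R\setminus\{b_2,\dots,b_n\}$ and fix $\beta_0\in\mathcal B$. We claim that if $z<0$ and $\mathcal Q(z;\beta_0)\ne0$, then $\mathcal Q(z;\beta)=0$ for at most one $\beta\in\mathcal B$.

Suppose there are two such points, $\beta_1$ and $\beta_2$. For $i=1,2$, (\ref{Qdet}) gives a nontrivial real combination $f_i$ of $\kappa_n(\cdot,\beta_i),\kappa_n(\cdot,b_2),\dots,\kappa_n(\cdot,b_n)$ which is orthogonal to $w_1,\dots,w_n$. Its first coefficient is nonzero, since otherwise $\mathcal Q(z;\beta_0)=0$. So $f_1$ and $f_2$ are linearly independent. Choose a real combination $g\not\equiv0$ of them whose $n+1$ coefficients sum to zero. Then $g(\tau)=o(\tau^{n-1})$ as $\tau\to+\infty$.

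By (\ref{cheb}), $g$ alternates strictly in sign at some $n+1$ points. For small real $\delta$, so does $g+\delta\kappa_n(\cdot,\beta_1)$, and this function has the sign of $\delta z$ near $+\infty$. One choice of the sign of $\delta$ therefore gives at least $n+1$ sign changes. This contradicts Lemma \ref{lem:sign}(ii), and proves the claim.

A value $q_j\in(0,1)$ corresponds to the zero $z=1-1/q_j$. By the claim, the continuous function $\beta\mapsto q_j(\beta)$ takes all but finitely many values at most once. It is therefore monotone.

To find the direction, take $\mb B$ diagonal, and let $N'$ be the number of positive eigenvalues of $\mb A-\mb B$ with its first row and column deleted. Almost surely, $n_+(\mb A-\mb B)$ tends to $N'$ as $\beta\to+\infty$ and to $N'+1$ as $\beta\to-\infty$. Consequently
\begin{equation}\label{ends}
q_1(-\infty)=1,\qquad q_{j+1}(-\infty)=q_j(+\infty),\qquad q_n(+\infty)=0.
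\end{equation}
These relations hold whether or not $b_2,\dots,b_n$ are distinct. They give $q_j(-\infty)\ge q_j(+\infty)$, so $q_j$ is nonincreasing in $\beta$. By symmetry and continuity, it is nonincreasing in each $b_i$ on all of $\mathbb R^n$.

\emph{Step 4: Interlacing.} The ordered eigenvalues of $\mb B$ and $\mb B'$ satisfy $b_1\ge b_1'\ge b_2\ge\dots\ge b_n\ge b_n'$. Step 3 gives $q_j(b')\ge q_j(b)$ and, with (\ref{ends}),
\[
q_{j+1}(b')\le q_{j+1}(b_2,\dots,b_n,-\infty)=q_j(+\infty,b_2,\dots,b_n)\le q_j(b).
\]
This is (\ref{interlace}).

\subsection{Proof of Theorem \ref{thm:main}}

If the eigenvalues $\lambda_1,\dots,\lambda_s$ of $\mb\Omega$ are distinct, the eigenvalues of $\mb S$ have joint p.d.f.\ \cite{James}, \cite[Lemma 1]{Jin}
\[
c_{s,t}\,e^{-\tr\mb\Omega}\,\Delta(\phi)\det[w(\phi_i;\lambda_j)]/\Delta(\lambda).
\]
Letting eigenvalues coalesce replaces the corresponding columns by $\lambda$-derivatives. For every $\mb\Omega$ we thus have a polynomial ensemble with the functions $w_1,\dots,w_s$, extended by zero to $\tau\le0$.

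Apply Theorem \ref{thm:gen} with $\mb B=x\mb I$ and $\mb A=\mb{USU}^\dagger$, where $\mb U$ is an independent Haar unitary. This gives (\ref{factor}) with $G_j(x)=1-q_j(x\mb I)$. These functions are continuous and nondecreasing. They tend to $0$ as $x\to0$ and to $1$ as $x\to\infty$, because $\mathcal P_x(z)$ tends to $z^s$ and to $1$ respectively. Finally, by Andr\'eief's identity,
\[
\mathcal P_x(z)=\frac{\det(\mb\Xi(x)+z\mb\Psi(x))}{\det\mb\Psi(0)}=\det\bigl(z\mb I+(1-z)\mb G(x)\bigr).
\]
So the $G_j(x)$ are the eigenvalues of $\mb G(x)$. Summing coefficients in (\ref{factor}) gives (\ref{cdf}), which is the c.d.f.\ of $Y_{(k)}$.

\section{Proof of Theorem \ref{thm:corr}}\label{app:corr}

We treat both parts together, with $L=0$ in (a). Replacing $\mb X$ by $\mb X^\dagger$ if necessary, assume that the range of $\mb M^\dagger$ is invariant under $\mb T$. After a unitary change of transmit basis, $\mb T=\diag(\mb T_1,\mb T_0)$ with $\mb T_1$ of size $L$, and only the first $L$ columns of $\mb M$ are nonzero.

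Let $\mb h_1,\dots,\mb h_L$ be the first $L$ columns of $\mb R^{-1/2}\mb X$, and let $\tilde{\mb H}_0$ consist of the last $m-L$ columns of $\tilde{\mb H}$. By Sylvester's law of inertia,
\begin{equation}\label{reduce}
N(x)=n_+\Bigl(\mb A-x\mb R^{-1}+\sum_{i=1}^L\mb h_i\mb h_i^\dagger\Bigr),\qquad\mb A=\tilde{\mb H}_0\mb T_0\tilde{\mb H}_0^\dagger.
\end{equation}
The matrix $\mb A$ is unitarily invariant and independent of the $\mb h_i$.

Suppose first that $m-L=n$ and that $\mb T_0$ has distinct eigenvalues $\xi_j$. Then $\mb A$ has the eigenvalues of a central Wishart matrix with covariance $\mb T_0$ and $n$ degrees of freedom. These form a polynomial ensemble with $w_j(\tau)=e^{-\tau/\xi_j}1\{\tau>0\}$ \cite{James,Zanella}. Part (a) follows from Theorem \ref{thm:gen} as before, with $G_j(x)=1-q_j(x\mb R^{-1})$.

For (b) we use a sector version of the common interlacing argument (see \cite{MSS}). Positive $z$ are not zeros, and zeros come in conjugate pairs, so let $\theta=\arg z\in(0,\pi/L)$. As $q$ goes from $0$ to $1$, the number $1-q+qz$ stays nonzero and its argument increases from $0$ to $\theta$. Put
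\[
\Theta(\mb B)=\sum_j\arg\bigl(1-q_j(\mb B)+q_j(\mb B)z\bigr).
\]
This is a value of the argument of $\mathcal Q(z;\mb B)\ne0$. By (\ref{interlace}) and telescoping,
\[
0\le\Theta(\mb B-\mb{hh}^\dagger)-\Theta(\mb B)\le\theta.
\]
Conditioning on the $\mb h_i$ in (\ref{reduce}) gives
\[
\mathcal P_x(z)=E\Bigl\{\mathcal Q\Bigl(z;\,x\mb R^{-1}-\sum_i\mb h_i\mb h_i^\dagger\Bigr)\Bigr\}.
\]
This is an average of nonzero numbers whose arguments lie in a fixed interval of length $L\theta<\pi$. It is therefore nonzero.

In general, enlarge $\mb R$ or $\mb T_0$ by a diagonal block $\delta\mb I$, and $\mb M$ by zeros, so that $\tilde{\mb H}_0$ becomes square. Perturb $\mb T_0$ by $O(\delta)$ to separate its eigenvalues. As $\delta\to0$, the enlarged channel converges to $\mb X$ padded with zeros, so its generating polynomial converges to $\mathcal P_x$. Part (b) passes to the limit by Hurwitz's theorem. In (a), the factorization and the monotonicity pass to the limit, and the additional $q_j$ vanish because $\deg\mathcal P_x\le s$. The limiting $G_j$ are continuous c.d.f.s because $\mathcal P_x$ is continuous in $x$, with limits $z^s$ and $1$.

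\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

Put $\ell=L+1$ and $n=2\ell+L$. Say that a sequence $u_0,\dots,u_n$ has property $(*)$ if every point $(d,u_d)$ with $d\ne\ell,\ell+L$ lies strictly above the line through $(\ell,u_\ell)$ and $(\ell+L,u_{\ell+L})$. This property survives small perturbations, positive scaling, and the addition of an affine function of $d$. We construct a channel for which the exponential decay rates of $\Pr(N(x)=d)$ have property $(*)$.

\subsection{A Minimization Over Projections}

Let $\mb D=\diag(1,\dots,\ell)$. Let $\mb F$ be an $\ell\times L$ matrix whose columns are an orthonormal basis of the hyperplane orthogonal to $(1,\dots,1)^T$, and denote its rows by $\mb f_i^\dagger$. The $\mb f_i$ span $\mathbb C^L$, and $\mb f_i^\dagger\mb f_j=-1/\ell$ for $i\ne j$. On $L\times L$ Hermitian matrices define the real symmetric bilinear form
\[
\chi(\mb Y,\mb Y')=\sum_{i,j=1}^\ell\frac{(\mb f_i^\dagger\mb Y\mb f_j)(\mb f_j^\dagger\mb Y'\mb f_i)}{i+j}.
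\]
For an orthogonal projection $\mb J$ on $\mathbb C^L$,
\begin{equation}\label{chi}
\chi(\mb J,\mb I-\mb J)=\int_0^\infty\Bigl\|\sum_ie^{-i\tau}(\mb I-\mb J)\mb f_i\mb f_i^\dagger\mb J\Bigr\|_F^2{\rm d}\tau.
\end{equation}
This vanishes only if each $\mb f_i$ lies in the range or the kernel of $\mb J$. No two of the $\mb f_i$ are orthogonal, so they must then all lie in the same one. Hence (\ref{chi}) is zero for $\mb J\in\{\mb 0,\mb I\}$ and positive otherwise.

With $\mb Y=\mb I-\mb J/2$, define
\[
g(\mb J)=\chi(\mb Y,\mb Y)+3\tr(\mb D^{-1}\mb F\mb Y^2\mb F^\dagger).
\]
We have $\mb Y^2=\mb I-\frac34\mb J$ and $\chi(\mb Y,\mb Y)=\chi(\mb I,\mb I)-\frac34\chi(\mb I,\mb J)-\frac14\chi(\mb J,\mb I-\mb J)$. So there are a constant $g_0$ and a Hermitian matrix $\mb C_0$ such that, for all projections $\mb J$,
\begin{equation}\label{g}
g(\mb J)=g_0+\tr(\mb C_0\mb J)-\tfrac14\chi(\mb J,\mb I-\mb J).
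\end{equation}
For $\rho>0$, using blocks of sizes $\ell,L,\ell$, set
\[
\mb M_0=\begin{pmatrix}\mb F\\\sqrt3\,\mb I_L\\\mb F\end{pmatrix},\qquad
\mb C=\diag(-\rho\mb D,\ \rho^{-1}\mb C_0,\ \rho\mb D).
\]
Let $\mu_d$ be the minimum, over orthogonal projections $\mb\Pi$ of rank $d$ on $\mathbb C^n$, of
\[
\mathcal J(\mb\Pi)=\tr(\mb C\mb\Pi)-2\tr\bigl[(\mb M_0^\dagger\mb\Pi\mb M_0)^{1/2}\bigr].
\]
We show that $(\mu_d)$ has property $(*)$ for large $\rho$.

As $\rho\to\infty$, $\mathcal J=\rho\tr(\diag(-\mb D,\mb 0,\mb D)\mb\Pi)+O(1)$ uniformly. If $d\notin[\ell,\ell+L]$, this gives
\begin{equation}\label{outside}
\mu_d\ge-\rho\tr\mb D+\rho-O(1).
\end{equation}
If $d=\ell+r$ with $0\le r\le L$, it shows that the minimizers approach the compact manifold of projections $\mb\Pi_J=\diag(\mb I,\mb J,\mb 0)$ with $\mb J$ of rank $r$.

In tubular coordinates near this manifold, $\mb\Pi$ projects onto the graph of a small matrix $\mb Z=(\mb I-\mb\Pi_J)\mb Z\mb\Pi_J$ with $\mb Z_{22}=\mb 0$. The remaining blocks of $\mb Z$ are $\mb Z_{31}$, $\mb Z_{21}=(\mb I-\mb J)\mb Z_{21}$ and $\mb Z_{32}=\mb Z_{32}\mb J$, and
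\[
\mb\Pi=\mb\Pi_J+\mb Z+\mb Z^\dagger+\mb{ZZ}^\dagger-\mb Z^\dagger\mb Z+O(\|\mb Z\|^3).
\]
The matrix $\mb M_0^\dagger\mb\Pi_J\mb M_0=\mb I+3\mb J$ has square root $\mb I+\mb J$, whose inverse is $\mb Y$. Therefore, uniformly in $\mb J$,
\begin{align*}
\mathcal J(\mb\Pi)={}&-\rho\tr\mb D-2(L+r)+\rho^{-1}\tr(\mb C_0\mb J)\\
&+\rho\,\mathcal N(\mb Z)-2\re\tr(\mb M_0\mb Y\mb M_0^\dagger\mb Z)+O(\rho\|\mb Z\|^3+\|\mb Z\|^2),
\end{align*}
where
\[
\mathcal N(\mb Z)=\sum_{i,j}(i+j)|\{\mb Z_{31}\}_{i,j}|^2+\tr(\mb D\mb Z_{21}^\dagger\mb Z_{21})+\tr(\mb D\mb Z_{32}\mb Z_{32}^\dagger).
\]
Since $\mathcal N$ is positive definite, comparison with $\mb Z=\mb 0$ shows that a minimizer has $\|\mb Z\|=O(1/\rho)$. The error term is then $O(\rho^{-2})$. Completing the square in $\mb Z_{31}$, $\mb Z_{21}$ and $\mb Z_{32}$ lowers $\mathcal J$ by $\rho^{-1}$ times
\[
\chi(\mb Y,\mb Y),\qquad3\sum_i\frac{\|(\mb I-\mb J)\mb Y\mb f_i\|^2}{i},\qquad3\sum_i\frac{\|\mb J\mb Y\mb f_i\|^2}{i},
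\]
respectively. These add up to $g(\mb J)$. By (\ref{g}),
\[
\mu_{\ell+r}=-\rho\tr\mb D-2(L+r)-\frac{g_0}{\rho}+\frac1{4\rho}\min_{{\rm rank}\,\mb J=r}\chi(\mb J,\mb I-\mb J)+O(\rho^{-2}).
\]
The minimum is zero for $r=0$ and $r=L$, and positive for $0<r<L$. Together with (\ref{outside}), this proves $(*)$. We now fix such a $\rho$.

\subsection{Construction of the Channel}

For small $\eta>0$, let $\mb B=\mb I+\eta\mb C$, and let $\mb M_1=\eta[\mb M_0,\mb 0]$ be of size $n\times n$. Define
\[
\Lambda_d=\inf\{\|\mb W-\mb M_1\|_F^2:\ n_+(\mb{WW}^\dagger-\mb B)\ge d\}.
\]
Clearly $\Lambda_0=\mu_0=0$. For $d\ge1$, the constraint holds exactly when $\mb\Gamma:=\mb V^\dagger\mb{WW}^\dagger\mb V\succ\mb V^\dagger\mb{BV}$ for some $n\times d$ matrix $\mb V$ with orthonormal columns. Given $\mb V$ and $\mb\Gamma$, the matrix $\mb V^\dagger\mb W$ is $\mb\Gamma^{1/2}$ times an arbitrary matrix with orthonormal rows, and the rest of $\mb W$ is free. The least squared distance is thus
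\begin{equation}\label{dist}
\tr\mb\Gamma-2\|\mb\Gamma^{1/2}\mb V^\dagger\mb M_1\|_*+\|\mb V^\dagger\mb M_1\|_F^2,
\end{equation}
where $\|\cdot\|_*$ is the nuclear norm. Put $y=\tr(\mb\Gamma-\mb V^\dagger\mb{BV})>0$. In the operator norm, $\|\mb\Gamma^{1/2}-\mb I\|\le\|\mb\Gamma-\mb I\|\le y+\eta\|\mb C\|$. So, uniformly in $\mb V$ and $\mb\Gamma$, (\ref{dist}) equals
\[
d+\eta\mathcal J(\mb{VV}^\dagger)+(1+O(\eta))y+O(\eta^2).
\]
Hence $\Lambda_d=d+\eta\mu_d+O(\eta^2)$. Fix $\eta$ so small that $\mb B\succ\mb 0$ and that $(\Lambda_d)$ is strictly increasing with property $(*)$.

Finally, for $\sigma>0$ take
\[
\mb R=\mb B^{-1},\qquad\mb T=\mb I,\qquad\mb M=\sigma^{-1}\mb B^{-1/2}\mb M_1,\qquad x=\sigma^{-2}.
\]
The mean has rank $L$, and $N(x)=n_+(\mb{WW}^\dagger-\mb B)$ with $\mb W=\mb M_1+\sigma\tilde{\mb H}$. The set defining $\Lambda_d$ is open, so Laplace's method gives $\sigma^2\log\Pr(N(x)\ge d)\to-\Lambda_d$ as $\sigma\to0$. Because $(\Lambda_d)$ is strictly increasing, $P_d=\Pr(N(x)=d)$ has the same decay rate.

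Let $\omega=(P_\ell/P_{\ell+L})^{1/L}$. By $(*)$, $P_d\omega^d/(P_\ell\omega^\ell)\to0$ for every $d\ne\ell,\ell+L$. Consequently
\[
\frac{\mathcal P_x(\omega\zeta)}{P_\ell\,\omega^\ell}\longrightarrow\zeta^\ell(1+\zeta^L).
\]
By Hurwitz's theorem, $\mathcal P_x$ has a zero whose argument tends to $\pi/L$ as $\sigma\to0$. Independent variables as in the statement would give the factorization (\ref{factor}), which has only real zeros.

\section{Proof of Theorem \ref{thm:asym}}\label{app:asym}

The event $Y_{(k)}\le x$ occurs when some $s_k$ of the $Y_j$ are at most $x$. Among the $\binom s{k-1}$ index sets of this size, $\{k,\dots,s\}$ has the largest probability. The union bound gives (\ref{sandwich}).

The joint eigenvalue p.d.f.\ is $\Delta(\phi)^2\prod_i\phi_i^{t-s}e^{-\phi_i}$ times a positive multiple of the Haar average of $e^{2\re\tr(\mb M^\dagger\mb X)}$ over the singular vectors of $\mb X$. That average is continuous, positive, and at most $\exp(2\|\mb M\|_F(\sum_i\phi_i)^{1/2})$. Substituting $\phi_j=xu_j$ for $j\ge k$ and using dominated convergence gives $F_{\phi_k}(x)\sim A_kx^{s_kt_k}$ with $A_k>0$, for every $\mb\Omega$.

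By (\ref{sandwich}), $\prod_{j\ge k}G_j(x)$ has exact order $x^{s_kt_k}$. Taking ratios, $G_j(x)$ has exact order $x^{s+t-2j+1}$. These exponents are strictly decreasing in $j$, so every index set other than $\{k,\dots,s\}$ contributes a negligible term to the union bound. Hence $F_{\phi_k}(x)\sim\prod_{j\ge k}G_j(x)$, and taking ratios once more gives (\ref{branch}).

\end{document}
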